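\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\intr}{\mathsf{int}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\simp}{\rightsquigarrow}
\newcommand{\univ}{[\forall]}
\newcommand{\ex}{\langle\exists\rangle}
\newcommand{\SSIC}{\mathsf{S^2IC}}
\newcommand{\MSSIC}{\mathsf{MS^2IC}}
\newcommand{\CMSSIC}{\mathsf{CMS^2IC}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The logics of connected modal compact Hausdorff spaces}
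\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modal symmetric strict implication calculus $\MSSIC$ axiomatizes the compact Hausdorff spaces with a continuous relation. It is complete already for zero-dimensional spaces, which raises the question of what its language can say about intervals, spheres, and other connected spaces.

We prove that one additional axiom yields a strongly complete calculus for connected spaces, and that this calculus is undecidable. For the unit interval, and for every other nondegenerate Peano continuum, there is no calculus at all: the valid formulas are not recursively enumerable. Moreover, these logics reflect the global topology of the space. If $M$ and $N$ are closed connected PL manifolds of dimension at least $3$, then every formula valid on $M$ is valid on $N$ iff there is an open continuous map of $M$ onto $N$. The logic determines the genus of a closed orientable surface, and it determines a closed hyperbolic manifold of dimension at least $3$ up to isometry.
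\end{abstract}

{\small\noindent 2020 \textit{Mathematics Subject Classification.} 03B45, 03D35, 06E25, 54E05, 54F15.}

\section{Introduction}

Topological completeness theorems usually show that a modal language cannot tell familiar spaces apart. By the theorem of McKinsey and Tarski \cite{MT44}, all Euclidean spaces have the logic $\mathsf{S4}$. Adding the universal modality makes connectedness visible, but all connected dense-in-itself separable metric spaces still share one decidable logic \cite{Sh99}. Region-based languages behave similarly. De Vries duality \cite{deV62} describes a compact Hausdorff space by its regular open sets and the well-inside relation, and it leads to the symmetric strict implication calculus $\SSIC$ \cite{BBSV19}. In this setting connectedness is captured by one axiom \cite{BTV07,BBSV19}, and the contact logic of $\mathbb{R}^n$ is decidable and independent of $n$ \cite{WZ00}.

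\emph{Modal compact Hausdorff spaces} \cite{BBH15} are compact Hausdorff spaces with a continuous relation. They extend the descriptive frames of modal logic beyond zero-dimensional spaces, and they include all dynamical systems on compact manifolds. Bezhanishvili, Carai, Ghilardi, and Zhao \cite{BCGZ} axiomatized them by a calculus $\MSSIC$, which adds a normal modality $\Box$ to $\SSIC$. They also showed that the same calculus is complete for descriptive frames. Thus, over the class of all spaces, the language does not notice the step from Stone spaces to compact Hausdorff spaces. The main examples gained by this step are connected, so it is natural to ask for a calculus for connected spaces, and for a calculus for a particular space such as $[0,1]$.

In this paper we answer both questions. Write $\Log(X)$ for the set of formulas valid for all continuous relations on $X$. We prove the following.
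\begin{enumerate}
\item The extension $\CMSSIC$ of $\MSSIC$ by the connectedness axiom is strongly sound and complete for connected modal compact Hausdorff spaces (\cref{thm:complete}). Unlike $\MSSIC$, it is undecidable (\cref{cor:undecidable}).
\item If $X$ is a nondegenerate Peano continuum, then $\Log(X)$ is not recursively enumerable (\cref{thm:noaxiom}). So there is no calculus for the interval, or for any cube, sphere, or compact connected manifold of positive dimension. The same holds if only continuous functions are considered.
\item If $M$ is a closed connected PL manifold of dimension at least $3$ and $N$ is a compact connected polyhedron of dimension at least $2$, then $\Log(M)\subseteq\Log(N)$ iff $N$ is an open continuous image of $M$. This inclusion is decided by a single formula depending only on $N$ (\cref{thm:jankov}).
\end{enumerate}
The third result is a counterpart for manifolds of Jankov's theorem on characteristic formulas \cite{Ja68}. It implies that a closed hyperbolic manifold of dimension at least $3$ is determined, among such manifolds, by its logic, and that Peano continua have continuum many logics. The McKinsey--Tarski phenomenon therefore fails for this language in a strong way.

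The closest negative results concern richer languages. Dynamic topological logic \cite{KM05}, which has interior, `next', and `henceforth', is undecidable \cite{KKWZ06}. It is also incomplete for locally connected spaces, whereas its fragment without `henceforth' is complete for the plane \cite{Fe07}. Contact logics with a predicate expressing that a region is connected are undecidable over $\mathbb{R}^n$ for $n\ge 2$ \cite{KNPZ13}. The language of $\MSSIC$ has no iteration, no interior operator, and no connectedness predicate for regions. In the formulas that we construct, $\Box$ and $\Diamond$ are applied only to disjunctions of variables.

Our last two results rest on one observation. A valuation gives a map from the space to a finite complex, and a continuous relation carries connected sets along with it, so that formulas can constrain homotopy classes of paths. For the second result we store the registers of a machine as winding numbers. For the third we use the relation to move one end of a path around the fundamental group while the other end stays fixed, and then apply a theorem of Walsh \cite{Wa76} on open maps.

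The paper is organized as follows. \cref{sec:prelim} collects the necessary background. In \cref{sec:calculus} we prove completeness of $\CMSSIC$, and in \cref{sec:spec} we introduce the formulas used afterwards. \cref{sec:noaxiom} contains the results on undecidability and non-axiomatizability, and \cref{sec:jankov} those on characteristic formulas.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the algebraic and topological semantics of $\MSSIC$ and prove two lemmas for transferring countermodels.

\subsection{Modal contact algebras}

Formulas are built from countably many variables by the Boolean connectives, a binary connective $\simp$, and a unary connective $\Box$. We put $\Diamond\phi=\neg\Box\neg\phi$, $\univ\phi=\top\simp\phi$, and $\ex\phi=\neg\univ\neg\phi$. The calculus $\MSSIC$ extends $\SSIC$ by the axiom (K) and the necessitation rule for $\Box$, and by the axiom $(\phi\simp\psi)\to(\Box\phi\simp\Box\psi)$. We only need its algebraic description.

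\begin{definition}
A \emph{modal contact algebra} is a nontrivial Boolean algebra $B$ with an operator $\Diamond$ preserving finite joins and a binary relation $\prec$ such that:
\begin{enumerate}
\item $0\prec0$ and $1\prec1$;
\item $a\prec b$ and $a\prec c$ imply $a\prec b\wedge c$;
\item $a\le b\prec c\le d$ implies $a\prec d$;
\item $a\prec b$ implies $a\le b$, $\neg b\prec\neg a$, and $\Diamond a\prec\Diamond b$.
\end{enumerate}
It is \emph{connected} if $a\prec a$ implies $a\in\{0,1\}$. We put $a\simp b=1$ if $a\prec b$, and $a\simp b=0$ otherwise.
\end{definition}

In \cite{BCGZ} these are called finitely additive modal contact algebras. By \cite[Sec.~3]{BCGZ}, the algebras of $\MSSIC$ form a discriminator variety whose simple members are the modal contact algebras. Taking subdirectly irreducible quotients of Lindenbaum algebras gives the following.

\begin{theorem}\label{thm:alg}
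Let $\mathcal S$ extend $\MSSIC$ by axiom schemes. Then $\Gamma\nvdash_{\mathcal S}\phi$ iff there are a countable modal contact algebra validating these schemes and a valuation $v$ on it such that $v(\gamma)=1$ for all $\gamma\in\Gamma$ and $v(\phi)\ne1$.
\end{theorem}

\subsection{Modal compact Hausdorff spaces and their logics}

\begin{definition}
A \emph{modal compact Hausdorff space} is a pair $(X,R)$, where $X$ is a nonempty compact Hausdorff space and $R$ is a \emph{continuous} relation on $X$: each $R[x]$ is closed, and $R^{-1}$ sends open sets to open sets and closed sets to closed sets. If $X$ is connected, then we call $X$ a \emph{continuum} and $(X,R)$ a \emph{modal continuum}.
\end{definition}

A continuous relation is closed in $X\times X$, and a continuous function is a continuous relation. A \emph{Peano continuum} is a locally connected metrizable continuum. Peano continua are path-connected and locally path-connected, and each one that is \emph{nondegenerate}, that is, has more than one point, contains an arc \cite[Ch.~VIII]{Na92}.

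The regular open sets of $(X,R)$ form a modal contact algebra $\RO(X)$ \cite{BBH15}, where
\[
O\prec O'\iff\cl\,O\subseteq O',\qquad\qquad\Diamond O=\intr\,R^{-1}[\cl\,O].
\]
It is connected iff $X$ is connected. Recall that $\neg O=X\setminus\cl\,O$ and $\cl(O\vee O')=\cl\,O\cup\cl\,O'$. A formula $\phi$ is \emph{valid} in $(X,R)$ if all valuations on $\RO(X)$ send it to $X$, and \emph{satisfiable} in $(X,R)$ if $\neg\phi$ is not valid there. This is the semantics of \cite{BCGZ}. We write $\Log(\mathsf K)$ for the set of formulas valid in all members of a class $\mathsf K$. For a space $X$, we write $\Log(X)$ for the set of formulas valid in $(X,R)$ for all continuous $R$, and we say that $\phi$ is \emph{satisfiable on $X$} if $\neg\phi\notin\Log(X)$.

\begin{lemma}\label{lem:open}
If $h\colon X\to Y$ is an open continuous surjection between compact Hausdorff spaces, then $\Log(X)\subseteq\Log(Y)$.
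\end{lemma}

\begin{proof}
Given a continuous relation $S$ on $Y$, put $xRx'$ iff $h(x)Sh(x')$. Then $R^{-1}[A]=h^{-1}[S^{-1}[h[A]]]$. Since $h$ is open and closed, $R$ is continuous. As $h$ is onto and $h^{-1}$ commutes with interior and closure, $h^{-1}$ embeds $\RO(Y)$ into $\RO(X)$, preserves and reflects $\prec$, and commutes with $\Diamond$. So a formula refuted in $(Y,S)$ is refuted in $(X,R)$.
\end{proof}

A \emph{descriptive frame} is a Stone space $W$ with a continuous relation $S$. Its clopen sets form a modal algebra with $\Diamond a=S^{-1}[a]$.

\begin{lemma}\label{lem:generic}
Let $(X,R)$ be a modal compact Hausdorff space and $(W,S)$ a descriptive frame. Let $G\subseteq X$ be dense and open with $R[G]\subseteq G$, and let $\gamma\colon G\to W$ be a continuous surjection with $\gamma[R[x]]=S[\gamma(x)]$ for all $x\in G$. Then $h(a)=\intr\,\cl\,\gamma^{-1}[a]$ embeds the modal algebra of clopens of $W$ into $\RO(X)$, and
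\[
h(a)\prec h(b)\iff\cl\,\gamma^{-1}[a]\cap\cl\,\gamma^{-1}[\neg b]=\varnothing.
\]
\end{lemma}

\begin{proof}
Intersection with $G$ is a Boolean isomorphism $\RO(X)\to\RO(G)$, and it sends $h(a)$ to the clopen subset $\gamma^{-1}[a]$ of $G$. So $h$ is a Boolean embedding. For $x\in G$, the set $R[x]\subseteq G$ meets $\cl\,h(a)$ iff it meets $\gamma^{-1}[a]$, that is, iff $\gamma(x)\in\Diamond a$. Hence $\Diamond h(a)\cap G=\gamma^{-1}[\Diamond a]$, and so $\Diamond h(a)=h(\Diamond a)$. The last claim holds because $X\setminus h(b)=\cl\,h(\neg b)$.
\end{proof}

\section{A calculus for modal continua}\label{sec:calculus}

In this section we axiomatize the class of all modal continua. No $\Pi_2$-rules are needed, either in the calculus or in the proof.

\begin{definition}
The calculus $\CMSSIC$ extends $\MSSIC$ by the axiom scheme
\[
(\phi\simp\phi)\to(\univ\phi\vee\univ\neg\phi).\tag{C}
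\]
\end{definition}

A modal contact algebra validates (C) iff it is connected. To represent such an algebra, we join any two ultrafilters that are in contact by a segment. The frame of pairs that indexes the segments is taken from the admissibility proof for the rule $(\rho7)$ in \cite[Sec.~4]{BCGZ}.

\begin{lemma}\label{lem:cylinder}
Every countable modal contact algebra $B$ embeds into $\RO(X)$ for some metrizable modal compact Hausdorff space $(X,R)$, which is connected if $B$ is connected.
\end{lemma}

\begin{proof}
Let $(W,S)$ be the descriptive frame dual to $(B,\Diamond)$, and identify the elements of $B$ with the clopens of $W$. For ultrafilters $x,y$, put $xEy$ iff $a\in x$ and $a\prec b$ imply $b\in y$. Then $E$ is reflexive and symmetric, and $a\prec b$ iff $E[a]\subseteq b$ (see \cite{DV06,BBSV19}). Moreover,
\begin{equation}\label{eq:confl}
\text{if $xEy$ and $xSz$, then there is $w$ with $zEw$ and $ySw$.}
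\end{equation}
Indeed, it suffices to extend the filters $\{b:a\prec b\text{ for some }a\in z\}$ and $\{c:\Box c\in y\}$ to a common ultrafilter. If this were impossible, there would be $a\in z$ and $c$ with $a\prec\neg c$ and $\Box c\in y$. But then $\Diamond a\in x$ and $\Diamond a\prec\Diamond\neg c$, so $\Diamond\neg c\in y$, a contradiction.

Regard $E$ as a Kripke frame in which $(x,y)$ sees $(z,w)$ iff $xSz$ and $ySw$. For $i=0,1$, let $e_i(a)=\{(x_0,x_1)\in E:a\in x_i\}$. By \eqref{eq:confl} and the reflexivity and symmetry of $E$, both $e_i$ are embeddings of modal algebras $B\to\wp(E)$. We also have
\begin{equation}\label{eq:prec}
a\prec b\iff e_i(a)\subseteq e_j(b)\text{ for all }i,j\in\{0,1\}.
\end{equation}
Let $(Z,S_Z)$ be the dual of the countable modal subalgebra generated by $e_0[B]\cup e_1[B]$. The $e_i$ are dual to continuous surjective p-morphisms $\pi_i\colon Z\to W$.

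Let $q\colon Z\times[0,1]\to X$ be the quotient map that identifies $(z,i)$ with $(z',j)$ whenever $i,j\in\{0,1\}$ and $\pi_i(z)=\pi_j(z')$. This equivalence relation is closed, so $X$ is compact and metrizable. We identify $q[Z\times\{0,1\}]$ with $W$. Put
\[
R[q(z,t)]=q[S_Z[z]\times\{t\}].
\]
This is well defined, because for $t=i\in\{0,1\}$ the right-hand side is $S[\pi_i(z)]$. For $A\subseteq X$, the set $q^{-1}[R^{-1}[A]]$ is the preimage of $q^{-1}[A]$ under the continuous relation $S_Z\times\mathrm{id}$. Hence $R$ is continuous.

Let $G=X\setminus q[Z\times\{1/2\}]$, and let $\gamma(q(z,t))$ be $\pi_0(z)$ if $t<1/2$ and $\pi_1(z)$ if $t>1/2$. Then \cref{lem:generic} applies and yields an embedding $h$ of modal algebras. The set $\cl\,\gamma^{-1}[a]$ consists of $\gamma^{-1}[a]$ and the points $q(z,1/2)$ such that $\pi_0(z)$ or $\pi_1(z)$ lies in $a$. So \eqref{eq:prec} shows that $h(a)\prec h(b)$ iff $a\prec b$.

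Finally, a clopen $U\subseteq X$ is a union of segments $q[\{z\}\times[0,1]]$. Thus $a=U\cap W$ is a clopen with $\pi_0^{-1}[a]=\pi_1^{-1}[a]$, and $a\prec a$ by \eqref{eq:prec}. If $B$ is connected, then $a$ is $\varnothing$ or $W$, and so $U$ is $\varnothing$ or $X$.
\end{proof}

The next theorem gives strong completeness for modal continua, as well as completeness for a single space.

\begin{theorem}\label{thm:complete}
We have $\Gamma\vdash_{\CMSSIC}\phi$ iff, in every modal continuum, each valuation sending all members of $\Gamma$ to the whole space also sends $\phi$ to the whole space. Moreover, there is a metrizable continuum $X$ such that $\Log(X)$ is the set of theorems of $\CMSSIC$.
\end{theorem}

\begin{proof}
Soundness holds because the algebra of a modal continuum is a connected modal contact algebra. Completeness follows from \cref{thm:alg,lem:cylinder}. For each non-theorem, choose a metrizable continuum on which it is refuted, and let $X$ be the product of these countably many continua. The projections are open, so \cref{lem:open} gives the last claim.
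\end{proof}

\begin{remark}\label{rem:fmp}
For comparison with \cref{sec:noaxiom}, we note that $\MSSIC$ itself is decidable. By \cite[Sec.~4]{BCGZ}, it is complete for the Kripke frames $(W,E,S)$ with $E$ reflexive and symmetric that satisfy \eqref{eq:confl}. Given a countermodel for $\phi$ on such a frame, let $t(x)$ be the set of subformulas of $\phi$ true at $x$, and let $W'=\{(t(x),t(y)):xEy\}$. Let $E'$ relate each pair to itself and to its reverse. Let $S'$ relate $(t(x),t(y))$ to $(t(z),t(w))$ whenever $xEy$, $zEw$, $xSz$, and $ySw$. Since $S'$ commutes with reversal, this is a frame of the same kind. Evaluate variables by first components. An induction, using \eqref{eq:confl} for $\Diamond$, shows that a subformula holds at a pair iff it belongs to its first component. So $\phi$ has a countermodel with at most $4^{|\phi|}$ points.
\end{remark}

\section{Specifications and labellings}\label{sec:spec}

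In this section we introduce formulas that describe finite closed covers and the way in which the relation acts on them.

\begin{definition}
A \emph{specification} $\T$ consists of a finite set $T$ of \emph{labels}, a reflexive and symmetric relation $\sim$ of \emph{adjacency} on $T$, a relation $\triangleright$ of \emph{transition} on $T$, a set of \emph{demands} $(\tau,D)$ with $\tau\in T$ and $D\subseteq T$, and a family of \emph{required} subsets of $T$.

Take a variable $p_\tau$ for each label, and write $p_D=\bigvee_{\sigma\in D}p_\sigma$ and $T_\tau=\{\sigma:\tau\triangleright\sigma\}$. The formula $\chi(\T)$ is the conjunction of:
\begin{enumerate}
\item $\univ p_T$;
\item $p_\tau\simp\neg p_\sigma$ for all $\tau\not\sim\sigma$;
\item $\univ(p_\tau\to\Box p_{T_\tau})$ for all $\tau$;
\item $\univ(p_\tau\to\Diamond p_D)$ for all demands $(\tau,D)$;
\item $\ex p_D$ for all required sets $D$.
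\end{enumerate}
\end{definition}

\begin{definition}
A \emph{$\T$-labelling} of $(X,R)$ is a family of closed sets $(C_\tau)_{\tau\in T}$ such that, with $C_D=\bigcup_{\sigma\in D}C_\sigma$:
\begin{enumerate}
\item[(L1)] $C_T=X$;
\item[(L2)] $C_\tau\cap C_\sigma\neq\varnothing$ implies $\tau\sim\sigma$;
\item[(L3)] $R[C_\tau]\subseteq C_{T_\tau}$ for all $\tau$;
\item[(L4)] $C_\tau\subseteq R^{-1}[C_D]$ for all demands $(\tau,D)$;
\item[(L5)] $C_D\neq\varnothing$ for all required sets $D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:labelling}
Let $v$ be a valuation on a modal compact Hausdorff space $(X,R)$, and put $C_\tau=\cl\,v(p_\tau)$.
\begin{enumerate}
\item If $v(\chi(\T))\neq\varnothing$, then $(C_\tau)$ is a $\T$-labelling.
\item If $(C_\tau)$ is a $\T$-labelling and $R[v(p_\tau)]\subseteq\intr\,C_{T_\tau}$ for all $\tau$, then $v(\chi(\T))=X$.
\end{enumerate}
\end{lemma}

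\begin{proof}
Each conjunct has value $X$ or $\varnothing$, and $v(p_D)=\intr\,C_D$ has closure $C_D$. It follows that the conjuncts of kinds 1, 2, 4, and 5 hold iff (L1), (L2), (L4), and (L5) hold, respectively. For (L4) we use that $R^{-1}[C_D]$ is closed.

The conjunct of kind 3 for $\tau$ says that $v(p_\tau)$ is disjoint from
\[
\Diamond\neg v(p_{T_\tau})=\intr\,R^{-1}[X\setminus\intr\,C_{T_\tau}].
\]
This is the case under the hypothesis of (2). Conversely, the displayed set contains the open set $R^{-1}[X\setminus C_{T_\tau}]$. If this open set is disjoint from $v(p_\tau)$, then it is disjoint from $C_\tau$, which gives (L3).
\end{proof}

\section{Non-axiomatizability of the logics of Peano continua}\label{sec:noaxiom}

In this section we encode computations in connected spaces. A label remembers the registers of a program only modulo $9$. Their integer values are recovered by following a chain of labels across the space and counting how far it winds around $\Z/9$.

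\begin{definition}
A \emph{program} $P$ is a finite directed graph whose vertices are called \emph{instructions}, together with an initial instruction $\delta_0$ that has no incoming edges. Each instruction carries one of the following operations on $v=(v_0,v_1,v_2)\in\Z^3$, where $i,b\in\{0,1,2\}$:
\begin{itemize}
\item $\mathsf{skip}$ leaves $v$ unchanged;
\item $\mathsf{push}(i,b)$ replaces $v_i$ by $3v_i+b$;
\item $\mathsf{pop}(i,b)$ replaces $v_i$ by $(v_i-b)/3$, and is executable only if this is an integer.
\end{itemize}
A \emph{run} of length $t$ on input $n\in\Z$ is a sequence $(\delta_0,v^0),\dots,(\delta_t,v^t)$ such that $v^0=(n,0,0)$, each $\delta_{r+1}$ is a successor of $\delta_r$, and $v^{r+1}$ results from $v^r$ by the operation of $\delta_r$.
\end{definition}

\begin{definition}
The specification $\T_P$ has a label $o$ and the \emph{active} labels $(\delta,c,e)$. Here $\delta$ is an instruction, $c\in(\Z/9)^3$, and $e\in\{0,1\}$, subject to $c_1=c_2=0$ if $\delta=\delta_0$. We call $c$ the \emph{residue} of the label, and give $o$ the residue $0$.

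Two labels are adjacent if their residues differ by an element of $\{-1,0,1\}^3$ and, in case both are active, they have the same instruction.

The transitions are $o\triangleright o$ and all $(\delta,c,e)\triangleright(\delta',c',e)$ such that:
\begin{itemize}
\item $\delta'$ is a successor of $\delta$;
\item $c'_i=c_i$ for every register $i$ not mentioned in the operation of $\delta$;
\item if this operation is $\mathsf{push}(i,b)$, then $c'_i-3c_i$ lies in $\{0,\dots,4\}$, and equals $b$ if $e=1$;
\item if this operation is $\mathsf{pop}(i,b)$, then $c_i-3c'_i$ lies in $\{0,\dots,4\}$, and equals $b$ if $e=1$.
\end{itemize}
The demands are the pairs $(\tau,T)$ for all labels $\tau$. The required sets are $\{o\}$ and the set of all labels of the form $(\delta_0,c,1)$. We write $\chi_P$ for $\chi(\T_P)$.
\end{definition}

We first extract runs from models. The first step of the proof is a form of the classical fact that open maps between compact Hausdorff spaces are confluent (see \cite[Ch.~XIII]{Na92}).

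\begin{lemma}\label{lem:runs}
If $\chi_P$ is satisfiable in a modal continuum $(X,R)$, then $P$ has runs of every length. If $X$ is also locally connected, then there is $k$ such that $P$ has runs of every length on inputs $n$ with $|n|\le k$.
\end{lemma}

\begin{proof}
By \cref{lem:labelling}, there is a $\T_P$-labelling of $(X,R)$. Choose $y\in C_o$, and $x\in C_\tau$ with $\tau$ of the form $(\delta_0,c,1)$. Fix $t$, and let $\Omega$ be the compact space of all \emph{orbits} $(x_0,\dots,x_t)$, where $x_rRx_{r+1}$ for $r<t$.

A \emph{trace} is a sequence of labels $\pi=(\pi_0,\dots,\pi_t)$ with $\pi_r\triangleright\pi_{r+1}$. Let $\Omega_\pi$ be the closed set of orbits with $x_r\in C_{\pi_r}$ for all $r$. By (L3), an orbit starting in $C_\sigma$ belongs to some $\Omega_\pi$ with $\pi_0=\sigma$. So these sets cover $\Omega$. The only trace containing $o$ is $\bar o=(o,\dots,o)$. We say that $\pi$ and $\pi'$ \emph{overlap over} $K\subseteq X$ if $\Omega_\pi\cap\Omega_{\pi'}$ contains an orbit starting in $K$. In that case $\pi_r\sim\pi'_r$ for all $r$, by (L2).

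\smallskip\noindent\emph{Step 1. Let $K$ be connected, let $z\in K$, and let $\Omega_\pi$ contain an orbit starting in $K$. Then a sequence of traces, each overlapping the next over $K$, leads from $\pi$ to some $\pi'$ such that $\Omega_{\pi'}$ contains an orbit starting at $z$.}

The map $\Omega\to X$ sending an orbit to its first point is closed, by compactness. It is also open, because it sends $\Omega\cap(U_0\times\dots\times U_t)$ to
\[
U_0\cap R^{-1}[U_1\cap R^{-1}[\cdots\cap R^{-1}[U_t]\cdots]].
\]
Hence its restriction $\Omega^K\to K$ to the orbits starting in $K$ is open and closed. Let $\Pi$ be the set of traces reachable from $\pi$ by overlaps over $K$. The sets $\Omega^K\cap\bigcup_{\pi'\in\Pi}\Omega_{\pi'}$ and $\Omega^K\cap\bigcup_{\pi'\notin\Pi}\Omega_{\pi'}$ are disjoint, are closed in $\Omega^K$, and cover it. So the image of the first is a nonempty clopen subset of $K$, and therefore contains $z$.

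\smallskip\noindent\emph{Step 2. There is a run of length $t$.}

By (L4), some orbit starts at $x$, and it has a trace beginning with $\tau$. Apply Step 1 with $K=X$ and $z=y$. Every orbit starting at $y$ lies in $\Omega_{\bar o}$, so we may append $\bar o$ to the resulting sequence. Cut the sequence at the first occurrence of $\bar o$ and reverse it. We obtain traces $\pi^0,\dots,\pi^m$ such that consecutive traces overlap, $\pi^0=\bar o$, the other traces consist of active labels, and $\pi^m_0=\tau$. By adjacency, $\pi^1,\dots,\pi^m$ have the same sequence of instructions $\delta_0,\dots,\delta_t$.

For each $r\le t$, there are unique vectors $w^r(0),\dots,w^r(m)\in\Z^3$ such that $w^r(0)=0$, $w^r(j+1)-w^r(j)\in\{-1,0,1\}^3$, and $w^r(j)$ reduces modulo $9$ to the residue of $\pi^j_r$. We claim that the pairs $(\delta_r,w^r(m))$ form a run.

All the labels $\pi^j_0$ have $c_1=c_2=0$, so $w^0(m)$ has the form $(n,0,0)$. If $\delta_r$ does not mention register $i$, then $w^{r+1}_i=w^r_i$ by uniqueness. Suppose that $\delta_r$ carries $\mathsf{push}(i,b)$, and put
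\[
\xi(j)=w^{r+1}_i(j)-3w^r_i(j).
\]
Then $\xi(0)=0$, $|\xi(j+1)-\xi(j)|\le4$, and each $\xi(j)$ is congruent modulo $9$ to one of $0,\dots,4$. The only integers in $[-4,8]$ with such a residue are $0,\dots,4$. By induction, $0\le\xi(j)\le4$ for all $j$. The labels of $\pi^m$ have $e=1$, so $\xi(m)\equiv b$, and hence $\xi(m)=b$. The case of $\mathsf{pop}(i,b)$ is the same, with $r$ and $r+1$ exchanged in the definition of $\xi$. This proves the claim.

\smallskip\noindent\emph{Step 3. If $X$ is locally connected, then the input can be bounded independently of $t$.}

Call a connected open set $V$ \emph{small} if $\sigma\sim\sigma'$ whenever $C_\sigma$ and $C_{\sigma'}$ both meet $V$. Each point $z$ has a small neighborhood, namely its component in $X\setminus\bigcup\{C_\sigma:z\notin C_\sigma\}$. As $X$ is connected, there are points $x=z_0,\dots,z_k=y$ and small sets $V_1,\dots,V_k$ with $z_{l-1},z_l\in V_l$. These do not depend on $t$.

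In Step 2, instead of using $K=X$, apply Step 1 successively with $K=V_l$ and $z=z_l$ for $l=1,\dots,k$. The sequence $\pi^0,\dots,\pi^m$ then consists of at most $k$ blocks, where consecutive blocks share an endpoint. Within a block the labels $\pi^j_0$ are pairwise adjacent. Since $w^0_0$ moves in steps of size at most $1$, it therefore stays within distance $1$ of its value at the start of the block. Thus $|n|=|w^0_0(m)|\le k$.
\end{proof}

Conversely, a run that stabilizes can be laid out along an arc.

\begin{lemma}\label{lem:model}
Suppose that a run of $P$ ends at a $\mathsf{skip}$ instruction that is its own successor. Then for every nondegenerate Peano continuum $X$ there is a continuous $f\colon X\to X$ such that $\chi_P$ is satisfiable in $(X,f)$.
\end{lemma}

\begin{proof}
Let the run be $(\delta_r,v^r)_{r\le t}$, and choose an integer $L\geq1$ bounding all $|v^r_i|$. Put $\ell=2L$, $m=(t+1)\ell$, and $W=\{0,\dots,m\}$. Define $F\colon W\to W$ by
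\[
F(k)=k+\ell\ \text{ for }k\le t\ell,\qquad F(k)=(2t+1)\ell-k\ \text{ for }k\ge t\ell.
\]
Thus $F$ shifts each block $[r\ell,(r+1)\ell]$ to the next one and reflects the last block. Make $\wp(W)$ a modal contact algebra by putting $\Diamond a=F^{-1}[a]$, and $a\prec b$ iff $b$ contains every element of $W$ within distance $1$ of $a$.

Let $k\in[r\ell,(r+1)\ell]$ have distance $j$ from $\ell\Z$. Give $k$ the label $o$ if $j=0$. Otherwise give it the label
\[
\bigl(\delta_r,\ \lfloor jv^r/L\rfloor\bmod9,\ e\bigr),
\]
where the floor is taken coordinatewise and $e=1$ iff $j=L$. Consecutive elements have adjacent labels, since $|v^r_i|\le L$. For all $u\in\Z$ and $b\in\{0,1,2\}$,
\[
0\le\lfloor j(3u+b)/L\rfloor-3\lfloor ju/L\rfloor\le4,
\]
and this difference equals $b$ when $j=L$. As $F$ preserves $j$, there is a transition from the label of $k$ to the label of $F(k)$. Both required sets are used. So $\chi_P$ has value $1$ in $\wp(W)$ when $p_\tau$ denotes the set of elements with label $\tau$.

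It remains to embed $\wp(W)$ into $\RO(X)$. Choose an arc $\iota\colon[0,m]\to X$. By the Tietze theorem, there is a continuous $\rho\colon X\to[0,m]$ with $\rho\circ\iota=\mathrm{id}$. Only countably many fibers of $\rho$ have nonempty interior. After reparametrizing the arc, we may thus assume that the fibers over $\Z+1/2$ are nowhere dense. Let $G$ be the complement of the union of these fibers, and for $x\in G$ let $\gamma(x)$ be the integer nearest to $\rho(x)$.

Let $\bar F$ be the piecewise linear extension of $F$ to $[0,m]$, and put $f=\iota\circ\bar F\circ\rho$. Then $f[G]\subseteq G$ and $\gamma\circ f=F\circ\gamma$ on $G$, so \cref{lem:generic} applies. The closure of $\gamma^{-1}[\{k\}]$ is contained in $\rho^{-1}[k-1/2,k+1/2]$, and it contains those of the points $\iota(k\pm1/2)$ that are defined. Hence the closures of $\gamma^{-1}[\{k\}]$ and $\gamma^{-1}[\{k'\}]$ meet iff $|k-k'|\le1$. So the embedding preserves and reflects $\prec$.
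\end{proof}

We now come to the main result of the section.

\begin{theorem}\label{thm:noaxiom}
Let $\mathsf K$ be a class of modal continua. Suppose that, for some nondegenerate Peano continuum $X$, the class contains $(X,f)$ for every continuous $f\colon X\to X$.
\begin{enumerate}
\item $\Log(\mathsf K)$ is undecidable.
\item If all spaces in $\mathsf K$ are locally connected, then $\Log(\mathsf K)$ is $\Pi^0_1$-hard, and hence not recursively enumerable.
\end{enumerate}
In particular, $\Log(X)$ is not recursively enumerable for any nondegenerate Peano continuum $X$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be a deterministic Turing machine with alphabet $\{0,1,2\}$ and blank $0$, started on the empty tape, which may accept, reject, or diverge. We compute from it a program $P$, whose initial instruction is a $\mathsf{skip}$, by the usual two-stack simulation. Register $1$ holds the tape to the left of the head in base $3$, and register $2$ holds the rest of the tape.

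The simulation of each step begins with $\mathsf{pop}(0,1)$. The program then branches to the three instructions $\mathsf{pop}(2,b)$, of which only the one with the scanned symbol $b$ is executable. To write $b'$ and move right, it performs $\mathsf{push}(1,b')$. To write $b'$ and move left, it performs $\mathsf{push}(2,b')$, then $\mathsf{pop}(1,a)$ for the one possible $a$, and then $\mathsf{push}(2,a)$. On acceptance it enters a $\mathsf{skip}$ instruction whose only successor is itself. On rejection it enters an instruction without successors.

Register $0$ serves as a clock. The operation $\mathsf{pop}(0,1)$ divides the odd integer $2v_0+1$ by $3$. So on input $n$ it can be executed $s$ times iff $3^s$ divides $2n+1$. This has three consequences.
\begin{enumerate}
\item[(a)] If $\mathcal M$ accepts in $s$ steps, then a run on input $(3^s-1)/2$ reaches the accepting instruction. By \cref{lem:model}, $\neg\chi_P\notin\Log(\mathsf K)$.
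\item[(b)] If $\mathcal M$ rejects, then the runs of $P$ have bounded length. By \cref{lem:runs}, $\neg\chi_P\in\Log(\mathsf K)$.
\item[(c)] If $\chi_P$ is satisfiable in a locally connected modal continuum, then by \cref{lem:runs} there are arbitrarily long runs on inputs with $|n|\le k$. These simulate at most $\log_3(2k+1)$ steps, so the long ones reach the accepting instruction. Thus $\mathcal M$ accepts.
\end{enumerate}
The accepting and the rejecting machines form a recursively inseparable pair, so (a) and (b) give (1). Under the hypothesis of (2), it follows from (a) and (c) that $\neg\chi_P\in\Log(\mathsf K)$ iff $\mathcal M$ does not accept, and this condition is $\Pi^0_1$-complete.
\end{proof}

The theorems of a calculus with recursively enumerable sets of axioms and finitary rules are recursively enumerable, also when $\Pi_2$-rules are allowed. So no such calculus is sound and complete for a nondegenerate Peano continuum, or for the class of all Peano continua. Combining \cref{thm:complete,thm:noaxiom}, we also obtain:

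\begin{corollary}\label{cor:undecidable}
$\CMSSIC$ is undecidable. It is the logic of a metrizable continuum, but it is not the logic of any class of Peano continua.
\end{corollary}

\section{Characteristic formulas of polyhedra}\label{sec:jankov}

In this section we compare the logics of different spaces. By a \emph{polyhedron} we mean a compact connected polyhedron, and by a \emph{manifold} a closed connected PL manifold. We say that a continuous map $g\colon X\to Y$ between path-connected spaces has \emph{finite index} if $g_*\pi_1(X)$ has finite index in $\pi_1(Y)$. We use two known results.

\begin{theorem}\textup{\cite{Wa76}}\label{thm:walsh}
A continuous map from a manifold of dimension at least $3$ to a polyhedron is homotopic to an open surjection iff it has finite index.
\end{theorem}

\begin{theorem}\textup{\cite{Ne54}}\label{thm:neumann}
If a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index.
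\end{theorem}

Fix a polyhedron $N$ of dimension at least $2$, embedded in a Euclidean space, and let $d$ be its intrinsic path metric. Let $p\colon\wt N\to N$ be the universal covering and $H\cong\pi_1(N)$ its deck group. The lifted path metric on $\wt N$, also written $d$, is invariant under $H$ and has compact closed balls. For $\tilde y\in\wt N$ and $z\in N$, some lift of $z$ has distance $d(p(\tilde y),z)$ from $\tilde y$. By compactness, there is $\eps>0$ such that distinct points in a fiber of $p$ are more than $20\eps$ apart.

Remove from $N$ a small open simplex inside a simplex of top dimension, and call the remaining subpolyhedron $N_0$. Since $N$ arises from $N_0$ by attaching a cell of dimension at least $2$, the space $N_0$ is connected and $\pi_1(N_0)\to\pi_1(N)$ is onto. Hence $p^{-1}[N_0]$ is connected.

By repeated barycentric subdivision, choose a triangulation of $N$ with the following properties:
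\begin{itemize}
\item $N_0$ is a subcomplex, and all simplices have diameter at most $\eps$;
\item any set of vertices that are pairwise joined by edges spans a simplex;
\item some vertex $o\notin N_0$ is not joined by an edge to any vertex of $N_0$.
\end{itemize}
Fix also a vertex $w_0$ of $N_0$. The next specification says that the relation moves points only a little, keeps the region of $o$ in place, and allows every step along an edge of $N_0$.

\begin{definition}
The labels of $\T_N$ are the vertices of the triangulation. Two labels are adjacent if they are equal or joined by an edge. For $w\ne o$, we put $w\triangleright u$ iff $d(w,u)\le4\eps$, and the only transition from $o$ is $o\triangleright o$. The demands are the pairs $(w,\{u\})$ such that $w$ and $u$ are joined by an edge of $N_0$. The required sets are $\{o\}$ and $\{w_0\}$. We call $\chi_N=\chi(\T_N)$ a \emph{characteristic formula} of $N$.
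\end{definition}

\begin{lemma}\label{lem:self}
The formula $\chi_N$ is satisfiable on $N$.
\end{lemma}

\begin{proof}
Let $C_w$ be the set of points whose barycentric coordinate at $w$ is at least as large as all the others. These sets are regular closed and satisfy (L1), (L2), and (L5), and $C_w$ lies within distance $\eps$ of $w$. Put $v(p_w)=\intr\,C_w$.

Choose a continuous $\rho\colon N\to[0,2\eps]$ that is $0$ on $C_o$ and is $2\eps$ on $C_w$ for every vertex $w$ of $N_0$. Let $R[y]$ be the closed ball with center $y$ and radius $\rho(y)$. As $d$ is a geodesic metric, the Hausdorff distance between $R[y]$ and $R[y']$ is at most $d(y,y')+|\rho(y)-\rho(y')|$. So $R$ is continuous.

If $(w,\{u\})$ is a demand and $y\in C_w$, then $d(y,u)\le2\eps=\rho(y)$, so $u\in R[y]\cap C_u$. This gives (L4). If $w\neq o$ and $z\in R[C_w]$, then $d(z,w)\le3\eps$. Hence every $u$ with $z\in C_u$ satisfies $w\triangleright u$, and so $z\in\intr\,C_{T_w}$. On $C_o$ the relation $R$ is the identity. Thus (L3) holds, and \cref{lem:labelling}(2) applies.
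\end{proof}

\begin{lemma}\label{lem:index}
If $\chi_N$ is satisfiable on a Peano continuum $X$, then there is a continuous map $X\to N$ of finite index.
\end{lemma}

\begin{proof}
Let $(C_w)$ be a $\T_N$-labelling of $(X,R)$. By (L2) and normality, there are open sets $U_w\supseteq C_w$ such that $U_w\cap U_u=\varnothing$ whenever $w\not\sim u$. Take a partition of unity $(g_w)$ with $g_w$ positive exactly on $U_w$. Pairwise adjacent vertices span a simplex, so $g(x)=\sum_wg_w(x)\,w$ defines a continuous map $g\colon X\to N$. If $x\in C_w$, then $d(g(x),w)\le\eps$. By (L1) and (L3), $xRy$ implies $d(g(x),g(y))\le6\eps$.

Consider the pullback
\[
\wt X=\{(x,\tilde z)\in X\times\wt N:g(x)=p(\tilde z)\}
\]
with its projections $q\colon\wt X\to X$ and $\tilde g\colon\wt X\to\wt N$. The map $q$ is a covering, and $H$ acts simply transitively on its fibers. Since $X$ is connected and locally path-connected, the components of $\wt X$ are clopen, each of them is mapped onto $X$, and $H$ permutes them transitively. Their number is the index of $g_*\pi_1(X)$ in $\pi_1(N)$. We show that this number is finite.

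\smallskip\noindent\emph{Step 1. Lifting the relation.}
Let $\Delta=\{(\tilde x,y)\in\wt X\times X:q(\tilde x)Ry\}$. For $(\tilde x,y)\in\Delta$, let $\lambda(\tilde x,y)$ be the unique lift $\tilde y$ of $y$ with $d(\tilde g(\tilde x),\tilde g(\tilde y))\le6\eps$. We call $\lambda(\tilde x,y)$ a \emph{successor} of $\tilde x$. All other lifts of $y$ give a distance greater than $14\eps$. So $\lambda$ agrees locally with a local section of $q$ applied to $y$, and is therefore continuous.

The projection $\Delta\to\wt X$ is closed, because $\Delta$ is closed and $X$ is compact. It is open, because it sends $\Delta\cap(U\times V)$ to $U\cap q^{-1}[R^{-1}[V]]$. For a component $Q$ of $\wt X$, it therefore sends $\lambda^{-1}[Q]$ to a clopen set. This means:
\begin{equation}\label{eq:follow}
\text{if a point has a successor in $Q$, then so does every point of its component.}
\end{equation}

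\smallskip\noindent\emph{Step 2. Lifting the labels.}
For a vertex $\tilde w$ of $\wt N$ lying over $w$, put
\[
\wt C_{\tilde w}=\{\tilde x:q(\tilde x)\in C_w\text{ and }d(\tilde g(\tilde x),\tilde w)\le\eps\}.
\]
This set is compact and contains exactly one lift of each point of $C_w$. We have $h\wt C_{\tilde w}=\wt C_{h\tilde w}$ for $h\in H$. Suppose that $\tilde w$ and $\tilde u$ are equal or joined by an edge, that $\tilde x\in\wt C_{\tilde w}$, and that $q(\tilde x)Ry$ with $y\in C_u$. Then the lift $\tilde y$ of $y$ in $\wt C_{\tilde u}$ satisfies $d(\tilde g(\tilde x),\tilde g(\tilde y))\le3\eps$, so it is $\lambda(\tilde x,y)$. Fix a lift $\tilde o$ of $o$. From (L3) and (L4) we obtain:
\begin{enumerate}
\item[(a)] all successors of points of $\wt C_{\tilde o}$ lie in $\wt C_{\tilde o}$;
\item[(b)] if $\tilde w$ and $\tilde u$ are joined by an edge of $p^{-1}[N_0]$, then every point of $\wt C_{\tilde w}$ has a successor in $\wt C_{\tilde u}$.
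\end{enumerate}

\smallskip\noindent\emph{Step 3. Moving along $p^{-1}[N_0]$.}
Call a vertex $\tilde w$ of $p^{-1}[N_0]$ \emph{reached} if some component of $\wt X$ meets both $\wt C_{\tilde o}$ and $\wt C_{\tilde w}$. By (L5), some component meets $\wt C_{\tilde o}$. It is mapped onto $X$, so it contains a lift of a point of $C_{w_0}$. Hence some lift $\tilde w_0$ of $w_0$ is reached.

Let $\tilde w$ be reached, as witnessed by $\tilde z\in\wt C_{\tilde o}$ and $\tilde x\in\wt C_{\tilde w}$ in one component, and let $\tilde u$ be joined to $\tilde w$ by an edge of $p^{-1}[N_0]$. By (b), $\tilde x$ has a successor in $\wt C_{\tilde u}$. Let $Q$ be the component of this successor. By \eqref{eq:follow}, $\tilde z$ has a successor in $Q$, and this lies in $\wt C_{\tilde o}$ by (a). So $\tilde u$ is reached. Since $p^{-1}[N_0]$ is connected, $h\tilde w_0$ is reached for every $h\in H$.

\smallskip\noindent\emph{Step 4. Counting components.}
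Let $\mathcal Q$ be the set of components meeting $\wt C_{\tilde o}$, and $\mathcal Q'$ the set of components meeting $\wt C_{\tilde w_0}$. Both are finite by compactness. By Step 3,
\[
H=\bigcup_{Q\in\mathcal Q,\ Q'\in\mathcal Q'}\{h\in H:hQ'=Q\}.
\]
Each set on the right is a coset of the stabilizer of a component. By \cref{thm:neumann}, one of these stabilizers has finite index. As $H$ acts transitively on the components, there are only finitely many of them.
\end{proof}

Putting these facts together, we obtain the analogue of Jankov's theorem.

\begin{theorem}\label{thm:jankov}
Let $N$ be a polyhedron of dimension at least $2$ and $X$ a Peano continuum. Each of the following conditions implies the next.
\begin{enumerate}
\item There is an open continuous map of $X$ onto $N$.
\item $\Log(X)\subseteq\Log(N)$.
\item $\neg\chi_N\notin\Log(X)$.
\item There is a continuous map $X\to N$ of finite index.
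\end{enumerate}
If $X$ is a manifold of dimension at least $3$, then the four conditions are equivalent.
\end{theorem}

\begin{proof}
The three implications are \cref{lem:open}, \cref{lem:self}, and \cref{lem:index}, in this order. For manifolds of dimension at least $3$, (4) implies (1) by \cref{thm:walsh}.
\end{proof}

We now draw some consequences for familiar spaces.

\begin{corollary}\label{cor:manifolds}
\mbox{}
\begin{enumerate}
\item Two manifolds of dimension at least $3$ have the same logic iff each is an open continuous image of the other.
\item A manifold $M$ of dimension at least $3$ has the same logic as the sphere $S^3$ iff $\pi_1(M)$ is finite.
\item Polyhedra of dimension at least $2$ with the same logic have the same first Betti number. In particular, closed orientable surfaces of different genera have different logics, and the logics of the tori form a strictly decreasing chain $\Log(\mathbb T^2)\supsetneq\Log(\mathbb T^3)\supsetneq\cdots$.
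\item Two closed hyperbolic manifolds of dimension at least $3$ have the same logic iff they are isometric.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is immediate from \cref{thm:jankov}.

(2). Every map $M\to S^3$ has finite index, while a map $S^3\to M$ has finite index iff $\pi_1(M)$ is finite.

(3). A map of finite index is onto on rational first homology. The inclusions between the logics of the tori come from the projections.

(4). If the logics agree, then there are homomorphisms with images of finite index in both directions between the two fundamental groups. Their two composites are endomorphisms with images of finite index. Such an endomorphism of the fundamental group of a closed hyperbolic manifold is an automorphism \cite{BGHM10}. So the two groups are isomorphic, and the manifolds are isometric by Mostow rigidity \cite{Mo73}. The converse is clear.
\end{proof}

As in \cite{Ja68}, characteristic formulas also produce a large family of logics.

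\begin{corollary}\label{cor:continuum}
There are continuum many distinct logics of the form $\Log(X)$ with $X$ a Peano continuum.
\end{corollary}

\begin{proof}
By \cite{Hi74}, there are pairwise non-isomorphic infinite finitely presented simple groups $G_0,G_1,\dots$. Choose $2$-dimensional polyhedra $N_i$ with $\pi_1(N_i)\cong G_i$. For nonempty $I\subseteq\mathbb N$, the product $X_I=\prod_{i\in I}N_i$ is a Peano continuum. It suffices to show that $\chi_{N_j}$ is satisfiable on $X_I$ iff $j\in I$.

If $j\in I$, then $N_j$ is an open image of $X_I$, and \cref{thm:jankov} applies. Conversely, suppose that $\chi_{N_j}$ is satisfiable on $X_I$, and take $g\colon X_I\to N_j$ of finite index. By uniform continuity, $g$ is a uniform limit of maps that depend on finitely many coordinates. Sufficiently close maps into a polyhedron are homotopic. So for some finite $J\subseteq I$ there is a homomorphism $\prod_{i\in J}G_i\to G_j$ whose image has finite index. It is onto, because $G_j$ is infinite and simple. The images of the factors are then normal in $G_j$, so some $G_i$ with $i\in J$ maps onto $G_j$. As $G_i$ is simple, $G_i\cong G_j$, and hence $j=i\in I$.
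\end{proof}

\begin{remark}
Two questions remain open. \cref{thm:noaxiom} gives only a lower bound, and we do not know the exact degree of $\Log([0,1])$ or $\Log(S^3)$. Also, the implication from (4) to (1) in \cref{thm:jankov} depends on Walsh's theorem, so we have no characterization of the inclusion $\Log(X)\subseteq\Log(N)$ when $X$ is a graph or a surface.
\end{remark}

The following table summarizes the status of the logics discussed in the paper.

\begin{center}
\begin{tabular}{|lll|}\hline
\textbf{Spaces} & \textbf{Logic} & \textbf{Location}\\ \hline
compact Hausdorff spaces & $\MSSIC$, decidable & \cite{BCGZ}, \cref{rem:fmp}\\
continua & $\CMSSIC$, undecidable & \cref{thm:complete}, \cref{cor:undecidable}\\
Peano continua & not r.e. & \cref{thm:noaxiom}\\
one nondegenerate Peano continuum & not r.e. & \cref{thm:noaxiom}\\ \hline
\end{tabular}
\end{center}

\end{document}
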